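# Finite Maximal Antichains of Relational Structures of Arbitrary Type

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### Motivation and overview

A finite homomorphism duality $(\mathcal F,\mathcal D)$ divides the homomorphism order into the upset $\mathcal F^\uparrow$ and the downset $\mathcal D^\downarrow$. It therefore yields a finite maximal antichain
$$\mathcal Q=\mathcal F\cup(\mathcal D\setminus\mathcal F^\downarrow).\tag{1}$$
Foniok, Nešetřil and Tardif [10] showed that there are no others for structures with one relation. Foniok's thesis [7] extends this to two relations and leaves the case of three or more open. The question is repeated in [8] and [5]. The closest later result is due to Foniok, Nešetřil, Pultr and Tardif [9]: formula (1) holds in any type, provided that every member of $\mathcal Q$ homomorphic to a forest is itself a forest. For the splitting property, a sufficient condition is given in [7, 8].

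We determine the finite maximal antichains for every type. Formula (1) turns out to fail as soon as there are three relations (Theorem 3.4). It becomes correct for all types if we may first omit from $\mathcal F$ any members that lie above a non-forest in $\mathcal D$ (Theorem 3.3). A similar description holds in every interval of the order (Theorem 3.2).

We then give a necessary and sufficient condition for splitting (Theorem 3.6). We also characterise all cutting points (Theorem 3.8), which solves a problem of [7, 8].

The last section concerns complexity. Maximality of an antichain was shown to be decidable for at most two relations in [7], where its complexity on cores was posed as a problem. We decide it on cores in quasi-polynomial time for every type (Theorem 4.10), and show that it is at least as hard as hypergraph dualisation (Theorem 4.11).

### Relational structures and dualities

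**1.1 Conventions.** As in [7], the type $\Delta=(\delta_i:i\in I)$ is finite and non-empty, and all arities are at least two. Structures are finite and non-empty. Tuples of the $i$th relation are *edges of kind $i$*. We write $A\to B$ if there is a homomorphism, $A\sim B$ if there are homomorphisms both ways, and $A<B$ if $A\to B\not\to A$.

The homomorphism order $\mathcal C(\Delta)$ is the distributive lattice of cores, with join $+$, meet $\times$ and least element $\bot$. Statements about the order refer to cores. A *gap* is a pair $A<B$ with nothing strictly between.

A *forest* is a structure whose incidence multigraph has no cycle, and a *tree* is a connected forest. A *non-forest* is a structure whose core is not a forest. The components of a core are pairwise incomparable. A core tree has no endomorphism except the identity: a non-trivial automorphism would carry one branch at a fixed vertex onto another, and these could be folded together.

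**1.2 Definition.** A *finite duality* is a pair $(\mathcal F,\mathcal D)$ of finite, possibly empty antichains such that $\mathcal C(\Delta)$ is the disjoint union of $\mathcal F^\uparrow$ and $\mathcal D^\downarrow$. If $\mathcal D=\{D\}$, then $D$ *has finite duality*, and the members of $\mathcal F$ are its *obstructions*.

**1.3 Theorem** ([14, 10]). *A finite antichain is the left side of a finite duality if and only if it consists of forests. It is a right side if and only if all its members have finite duality. Obstructions are trees, and each tree $T\ne\bot$ is the only obstruction of some structure $D(T)$.*

**1.4 Theorem** (sparse incomparability, see [6]). *For every structure $X$ and every $k$ there is a structure $X'\to X$ with two properties. Every substructure of $X'$ on at most $k$ vertices is a forest. If $H$ has at most $k$ vertices, then $X'\to H$ if and only if $X\to H$.*

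## 2 Gaps and dualities

In this section we find out when a member of the right side of a finite duality can lie below a member of the left side.

### Predecessors of forests

**2.1 Definition** ([14, 15]). Let $T\neq\bot$ be a core tree. The vertices of its *predecessor* $T^-$ are the pairs $(x,f)$ where $f$ is an edge containing $x$. Such a pair *lies over* $x$. Each edge $e=(x_1,\dots,x_r)$ of $T$ gives the edges $((x_1,f_1),\dots,(x_r,f_r))$ of the same kind in which some $f_k\neq e$. These are the *lifts* of $e$.

For $y\ne x$ put $y^x=(y,f)$, where $f$ is the first edge on the way from $y$ to $x$. For any edge $f\ni x$,
$$\text{the map } x\mapsto(x,f),\ y\mapsto y^x \text{ preserves every edge of }T\text{ except }f.\tag{2}$$

**2.2 Lemma** ([14, 15]). *$T^-\sim T\times D(T)$, and this is the greatest element strictly below $T$.*

*Proof.* In the construction of [15], a vertex of $D(T)$ is a map $\phi$ choosing an edge $\phi(x)\ni x$ for each vertex $x$. A tuple $(\phi_1,\dots,\phi_r)$ is an edge unless some edge $e=(x_1,\dots,x_r)$ of that kind has $\phi_k(x_k)=e$ for all $k$. So $(x,\phi)\mapsto(x,\phi(x))$ maps $T\times D(T)$ to $T^-$.

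Clearly $T^-\to T$. A homomorphism $T\to T^-$ would choose an edge at each vertex so that no edge is chosen by all its vertices. Following these choices gives an endless non-backtracking walk in $T$. Hence $T\not\to T^-$ and $T^-\to D(T)$. Finally, $X<T$ means that $X\to T$ and $X\to D(T)$. ∎

If $T$ is a component of a core forest $F\neq\bot$, let $F_T$ arise from $F$ by replacing $T$ with $T^-$. Every $X<F$ admits no homomorphism from some component $T$, and then $X\to F\times D(T)\to F_T$. So the gaps with top $F$ are exactly the pairs $(F_T,F)$.

**2.3 Definition.** An edge of $T$ is *inner* if it has two vertices of degree at least two. A vertex $x$ is a *knot* if one of the following holds:

1. $x$ has degree at least three;
2. $x$ has degree two and lies in an inner edge of arity at least three;
3. $x$ has degree two and lies in two inner binary edges that differ in kind or in the position of $x$.

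**2.4 Lemma.** *Let $x$ be a knot and let $g:T^-\to G$, where $G$ is a forest. Then there is $\gamma:T\to G$ with $\gamma(y)=g(y^x)$ for all $y\neq x$. If $x$ has degree two, then $g$ sends both vertices over $x$ to $\gamma(x)$.*

*Proof.* If $g$ identifies two vertices over $x$, then (2) gives $\gamma$. Suppose it does not. Two edges of a forest that share two vertices coincide. Hence no two lifts agree everywhere except over $x$ if their arity is at least three. This excludes case 2.

In case 3, let the edges be $e\ni y$ and $f\ni z$. Both vertices over $x$ are adjacent to some $(y,e')$ with $e'\ne e$ and to some $(z,f')$ with $f'\neq f$. Since $G$ has no 4-cycle, $g$ identifies these last two vertices. Then $e$ and $f$ agree in kind and direction, a contradiction.

In case 1, take three edges $e_1,e_2,e_3$ at $x$. By the first paragraph they are binary, say $e_k$ joins $x$ to $y_k$. Put $u_k=g(x,e_k)$ and $w_k=g(y_k,e_k)$. Then $u_j$ is adjacent to $w_k$ whenever $j\ne k$. The $u_j$ are distinct and $G$ is a forest, so $w_1=w_2=w_3$. The edge at $u_3$ shows that $e_1$ and $e_2$ agree in kind and direction. Hence the map (2) with $f=e_1$, followed by $g$, preserves $e_1$ as well. ∎

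**2.5 Retracting a zigzag.** A *zigzag* is a path of binary edges of one kind with alternating directions. Let $x_0,\dots,x_k$ be a zigzag of inner edges in $T$. Suppose that $x_1,\dots,x_k$ have degree two and that the other edge at $x_k$ is not inner.

For $j\ge1$, let $x_j^L$ and $x_j^R$ be the vertices over $x_j$ that point towards $x_0$ and away from it. Let $x_0^L=(x_0,f)$ for some edge $f$ off the zigzag. For $j\geq2$, the only neighbours of $x_j^R$ are $x_{j-1}^L$ and $x_{j\pm1}^R$. So the map $x_j^R\mapsto x_{j-2}^L$ $(j\ge2)$ is a retraction of $T^-$.

**2.6 Proposition.** *If $T$ has a knot, then $F_T$ is a non-forest, and every forest above $F_T$ is above $F$. Otherwise $F_T$ is equivalent to a forest.*

*Proof.* The first statement follows from Lemma 2.4. Suppose $T$ has no knot. If it has at most two edges, then $T^-$ has at most two edges, and they are disjoint. Otherwise $T$ is a zigzag with one non-inner edge at each end. Then 2.5 retracts $T^-$ onto the same tree with its zigzag lengthened by two edges. ∎

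### Exceptional gaps

**2.7 Definition.** A gap $(D,F)$ is *exceptional* if $D$ has finite duality and $F$ is a forest.

**2.8 Lemma.** *If $(\mathcal F,\mathcal D)$ is a finite duality, $D\in\mathcal D$, $F\in\mathcal F$ and $D\to F$, then $(D,F)$ is an exceptional gap. In particular, $D\sim F_T$ for some component $T$.*

*Proof.* An element between $D$ and $F$ lies in $\mathcal F^\uparrow$ or in $\mathcal D^\downarrow$, so it equals $F$ or $D$. Now apply Theorem 1.3. ∎

Call a forest *rainbow* if it has at most one edge of each kind. A rainbow forest $R$ has finite duality, and its obstructions have at most two edges. Indeed, suppose that every tree with at most two edges that maps to $X$ also maps to $R$. Then we may send each vertex in position $j$ of an edge of kind $i$ to the corresponding vertex of $R$. The two-edge trees make this consistent.

**2.9 Lemma.** *If $D$ has finite duality and maps to a forest, then it maps to a rainbow forest.*

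*Proof.* We use long zigzags, as in [7, Section 3.4]. Join every two edges of the same kind in $D$ by a long sequence of new edges of that kind. Consecutive edges share alternately their first and their last vertex. Call the result $D'$. Deleting one new edge from each sequence leaves a structure that retracts onto $D$. So if the sequences are long enough, no obstruction of $D$ maps to $D'$. Hence $D'$ maps to $D$, and so to a forest $G$.

If two edges of $G$ of the same kind share a vertex in the same position, identify them position by position. This leaves a forest. When no such pair remains, each of our sequences is mapped to a single edge. The image of $D$ is then rainbow. ∎

## 3 Homomorphism order

### Finite maximal antichains

The first step places a finite duality between what lies above an antichain and what lies below it. Sparse incomparability is used in a similar way in [9, Lemma 5.3.1]. Here we allow the left side to contain forests from outside the antichain.

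**3.1 Lemma.** *Let $\mathcal Q$ be a finite maximal antichain of an interval $[A,B]$. There is a finite duality $(\mathcal F,\mathcal D)$ with the following property. Elements of $[A,B]$ strictly above a member of $\mathcal Q$ lie in $\mathcal F^\uparrow$, and those strictly below a member lie in $\mathcal D^\downarrow$.*

*Proof.* Let $k$ be the largest number of vertices of a member of $\mathcal Q$. Consider the forests $W$ on at most $k$ vertices such that $Q\to A+W$ for some $Q\in\mathcal Q$. Let $\mathcal F$ be the set of minimal ones, and let Theorem 1.3 provide $\mathcal D$. Every element of $[A,B]\cap\mathcal F^\uparrow$ is above a member of $\mathcal Q$, so it is not strictly below one.

Now let $X\in[A,B]$ be strictly above a member. Then $X$ maps to no member, and neither does the structure $X'$ of Theorem 1.4. Since $A+X'\in[A,B]$, maximality gives $Q\to A+X'$ for some $Q\in\mathcal Q$. The image of $Q$ meets $X'$ within a forest $W$ on at most $k$ vertices. As $W\to X$, we have $X\in\mathcal F^\uparrow$. ∎

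Given a finite duality, let $\mathcal P$ consist of the minimal elements of $\mathcal F^\uparrow\cap[A,B]$ and the maximal elements of $\mathcal D^\downarrow\cap[A,B]$. These have the forms $A+F$ and $B\times D$, so $\mathcal P$ is finite. For the whole order, $\mathcal P=\mathcal F\cup\mathcal D$.

**3.2 Theorem.** *The finite maximal antichains of $[A,B]$ are exactly the maximal antichains of the finite posets $\mathcal P$ obtained in this way.*

*Proof.* For the duality of Lemma 3.1, each member of $\mathcal Q$ is minimal in $\mathcal F^\uparrow\cap[A,B]$ or maximal in $\mathcal D^\downarrow\cap[A,B]$. So $\mathcal Q$ is a maximal antichain of $\mathcal P$.

Conversely, let $\mathcal Q$ be a maximal antichain of $\mathcal P$, and let $X\in\mathcal F^\uparrow\cap[A,B]$. Then $X$ is above some $M\in\mathcal P\cap\mathcal F^\uparrow$. Nothing in $\mathcal P$ is strictly above $M$, so some member of $\mathcal Q$ maps to $M$, and hence to $X$. The case $X\in\mathcal D^\downarrow$ is symmetric. ∎

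For the whole order, we call the duality constructed in Lemma 3.1 the *canonical duality* of $\mathcal Q$. The forests of $\mathcal Q$ belong to its left side and the non-forests to its right side.

**3.3 Theorem (Characterisation of finite maximal antichains).** *For every type $\Delta$, the finite maximal antichains in $\mathcal C(\Delta)$ are exactly the sets*
$$\mathcal Q=\mathcal F'\cup\bigl(\mathcal D\setminus(\mathcal F')^\downarrow\bigr),$$
*where $(\mathcal F,\mathcal D)$ is a finite duality, $\mathcal F'\subseteq\mathcal F$, and each member of $\mathcal F\setminus\mathcal F'$ lies above a non-forest in $\mathcal D$.*

*Proof.* Given $\mathcal Q$, take its canonical duality and put $\mathcal F'=\mathcal Q\cap\mathcal F$. Since $\mathcal Q$ is maximal in $\mathcal F\cup\mathcal D$, it has the stated form. Moreover, every omitted forest lies above a member of $\mathcal Q\cap\mathcal D$, which is a non-forest.

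Conversely, such a set is an antichain, and every member of $\mathcal D$ is below one of its members. Let $F\in\mathcal F\setminus\mathcal F'$ lie above the non-forest $D\in\mathcal D$. By Lemma 2.8 and Proposition 2.6, every forest above $D$ is above $F$. So no member of $\mathcal F'$ is above $D$, and $D\in\mathcal Q$. Thus $\mathcal Q$ is maximal in $\mathcal F\cup\mathcal D$, and Theorem 3.2 applies. ∎

**3.4 Theorem.** *All finite maximal antichains in $\mathcal C(\Delta)$ have the form (1) if and only if $|I|\le2$.*

*Proof.* The "if" part is the theorem of [7], and we can now prove it briefly. Let $D$ map to a rainbow forest with at most two edges. If some vertex of $D$ lies in edges of both kinds, then $D$ is equivalent to that forest. Otherwise each component of $D$ is equivalent to an edge or to $\bot$. So, by Lemma 2.9, no non-forest with finite duality maps to a forest, and nothing can be omitted in Theorem 3.3.

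Now let $|I|\ge3$. Let $S$ consist of three edges of different kinds sharing their first vertex, and let $\mathcal O$ be its set of obstructions. These have at most two edges, so $\mathcal O\cup\{S\}$ is an antichain. By Lemma 2.2, $(\mathcal O\cup\{S\},\{S^-\})$ is a finite duality. The centre of $S$ is a knot, so $S^-$ is a non-forest. By Theorem 3.3, $\mathcal Q=\mathcal O\cup\{S^-\}$ is a maximal antichain.

For an antichain of the form (1), every structure is above one of its forests or below one of its members. But $S$ is strictly above $S^-$, and it is above no member of $\mathcal O$. ∎

**3.5 Example.** Let $\Delta=(2,2,2)$, with kinds $a,b,c$. Then $S^-$ is a hexagon with alternating directions and kinds $a,a,b,b,c,c$, in which consecutive edges of equal kind share their head. There are fifteen core paths with two edges. Remove the three whose edges share their tail. The remaining twelve and the hexagon form a maximal antichain that is not of the form (1).

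### Splitting finite antichains

A *splitting* of $\mathcal Q$ is a partition $(\mathcal A,\mathcal B)$ of $\mathcal Q$ with $\mathcal A^\uparrow\cup\mathcal B^\downarrow=\mathcal C(\Delta)$.

**3.6 Theorem.** *A partition $(\mathcal A,\mathcal B)$ of a finite maximal antichain is a splitting if and only if both of the following hold.*

1. *The members of $\mathcal A$ are forests, and those of $\mathcal B$ have finite duality.*
2. *For every exceptional gap $(D,F)$: if $F\in\mathcal A$ then $D\in\mathcal B^\downarrow$, and if $D\in\mathcal B$ then $F\in\mathcal A^\uparrow$.*

*Proof.* A splitting is a finite duality, and both conditions follow.

Conversely, let $(\mathcal F,\mathcal D)$ be the canonical duality, so that $\mathcal D^\downarrow$ is $\mathcal Q^\downarrow$ without the forests of $\mathcal Q$. By condition 1, the maximal elements of $\mathcal D\cup\mathcal B$ form the right side of a finite duality $(\mathcal F_1,\mathcal D_1)$, and $\mathcal D_1^\downarrow=\mathcal Q^\downarrow\setminus\mathcal A$. Hence $\mathcal A\subseteq\mathcal F_1$ and $\mathcal B\subseteq\mathcal D_1$.

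Any $F\in\mathcal F_1\setminus\mathcal A$ lies strictly above a member of $\mathcal Q$. This member is in $\mathcal B$, because $\mathcal F_1$ is an antichain. Lemma 2.8 and condition 2 then give $F\in\mathcal A^\uparrow$, which is impossible. So $\mathcal F_1=\mathcal A$, and symmetrically $\mathcal D_1=\mathcal B$. ∎

Only finitely many gaps matter in condition 2. A gap with top $F$ has bottom $F_T$. The gaps with bottom $D$ are the pairs $(D,D+O)$, where $O$ is an obstruction of $D$.

**3.7 Corollary.** *If no member of a finite maximal antichain is an end of an exceptional gap, then the antichain has exactly one splitting, namely into its forests and its non-forests. The bottom of an exceptional gap maps to a rainbow forest $R$, and its top maps to $R+T$ for a tree $T$ with at most two edges.*

*Proof.* The non-forests have finite duality by the canonical duality, so Theorem 3.6 applies. A forest with finite duality is the bottom of an exceptional gap, which gives uniqueness.

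For an exceptional gap $(F_T,F)$, Lemma 2.9 gives $F_T\to R$. If $T$ has at least three edges, all its subtrees with at most two edges map to $T^-$ and hence to $R$. Then $T\to R$, and so $F\to R$. ∎

Apart from $\bot$, every end of an exceptional gap is among the small elements excluded in [7, 8].

### Cutting points

An element $Y$ is a *cutting point* if there are $X<Y<Z$ with $[X,Z]=[X,Y]\cup[Y,Z]$. The examples in [7, 8] have the forms $T+D(T)$ and $T\times D(T)$.

**3.8 Theorem.** *The cutting points of $\mathcal C(\Delta)$ are exactly the following.*

1. *$T+B$, where $T\neq\bot$ is a tree and $Z\times D(T)\to B\to D(T)$ for some connected $Z>T$.*
2. *$T^-+B$, where $T$ is a core tree with at least three edges and $T^-\not\to B$.*

*Proof.* We first show that a core $Y$ is a cutting point if and only if it has a component $C\neq\bot$ and there is $Z\not\to Y$ such that
$$W\to Z\ \text{ and }\ W\not\to Y\quad\text{imply}\quad C\to W.\tag{3}$$
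Given $X<Y<Z$ as in the definition, choose a component $C\not\to X$. For $W$ as in (3) we have $Y\to X+W$, so $C\to W$. Conversely, given (3), let $X$ be the sum of the other components of $Y$, or $\bot$ if there are none. Every element of $[X,Y+Z]$ that is not below $Y$ has a component to which (3) applies, so it is above $Y$. Note that $Z$ can be taken connected.

Suppose $C=T$ is a tree. Then (3) says that $Z\times D(T)\to Y$. It also gives $Z>T$, so $Y$ has form 1 with $B=Y\times D(T)$. Conversely, in form 1 the tree $T$ is a component of the core, $Z\not\to T+B$, and (3) holds.

Next, observe that $T^-$ is connected if $T$ has at least three edges. Indeed, two vertices over $x$ have a common neighbour, through a third edge at $x$ or else through an inner edge at $x$. Also, every edge of $T$ has a lift. So in form 2 the core of $T^-$ is a component, and (3) holds with $Z=T$.

Finally, suppose (3) holds and $C$ is not a tree. For $W$ as in (3), the structure $W'$ of Theorem 1.4, with $k$ the number of vertices of $Y$, also satisfies the premises of (3). The image of $C$ in $W'$ yields a tree $T$ on at most $k$ vertices with $C\to T\to W$.

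Among the core trees on at most $k$ vertices with $C\to T\to Z$, choose a minimal one. Then $T^-\to Y$, since otherwise $W=T^-$ would give a smaller tree. Also $C\to T^-$, because $C<T$. The tree $T$ has at least three edges, since otherwise $C$ would map to a single edge and be a tree. So $T^-$ is connected, and $C\to T^-\to Y$ forces $C\sim T^-$. Thus $Y$ has form 2. ∎

## 4 Complexity

We first show that the search for a partition in Theorem 3.6 is inherently hard. Then we turn to recognising dualities and maximal antichains.

### Deciding splitting

Splitting is known to be NP-hard in general posets [1]. The same holds in the homomorphism order.

**4.1 Theorem.** *If the type is part of the input, it is NP-hard to decide whether a given finite maximal antichain of core forests splits.*

*Proof.* Satisfiability remains NP-hard when each variable occurs in three clauses, twice positively and once negatively. Replace the positive occurrences of each variable $x$ by new variables $y_1,y_2$, and add the *block* of two clauses $x\vee\neg y_1$ and $x\vee\neg y_2$. Every other clause is a block by itself. Now each variable occurs positively in one block and negatively in another, and distinct variables use distinct pairs of blocks. Let there be $n\geq4$ blocks.

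The downset of the path $ab$ is $H=\{\bot,a,b,a+b,ab\}$. Use one coordinate of $H^n$ for each block. Give each clause $c$ a label $\varepsilon(c)\in\{a,b\}$, distinct within a block. We define three subsets of $H^n$, where unspecified coordinates equal $ab$.

- $K_+$ has an element for each clause $c$, with $\varepsilon(c)$ at the block of $c$.
- $K_0$ has an element for each occurrence of a variable in a clause $c$. It has $\varepsilon(c)$ at the block of $c$ and $a+b$ at the other block of the variable.
- $K_-$ has an element for each pair of opposite occurrences, in clauses $c$ and $c'$. It has $\varepsilon(c)$ and $\varepsilon(c')$ at their blocks.

Their union $K$ is convex. An element of $K_+$ covers exactly the occurrences in its clause within $K$, and an element of $K_-$ is covered by exactly its two occurrences. Put $U=K^\uparrow\setminus K$ and $L=H^n\setminus K^\uparrow$.

With three new kinds, let $Z_j$ be the path $p(qq^{-1})^jqr$. By 2.5, $Z_j^-\sim Z_{j+1}$. Let $R$ be the sum of $Z_0$ and $n$ paths $ab$, all on disjoint kinds. Then $R$ is rainbow and $R^\downarrow\cong H^n\times Z_0^\downarrow$. Let $\mathcal Q$ consist of the obstructions of $R$ and the five sets
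$$\max L\times\{Z_0\},\quad K_-\times\{Z_2\},\quad K_0\times\{Z_3\},\quad K_+\times\{Z_4\},\quad \min U\times\{\bot\}.$$
Its size is polynomial, since at most three coordinates in $H^n$ ever differ from $ab$.

Along this list the second coordinate strictly decreases, while no later first coordinate is below an earlier one. The listed elements also use more than two kinds, so they are incomparable with the obstructions. Hence $\mathcal Q$ is an antichain.

Every structure outside $K\times\{Z_3\}$ is above an obstruction or a member of the second or fifth set, or else below a member of the first or fourth. So $\mathcal Q$ is maximal. A satisfying assignment gives a splitting, with the true occurrences placed in $\mathcal A$.

Conversely, take a splitting. For $w\in K_-$, the only member below $(w,Z_1)$ is $(w,Z_2)$, which must therefore be in $\mathcal A$. For $t\in K_+$, the only member above $(t,Z_5)$ is $(t,Z_4)$, which must be in $\mathcal B$. Now $(t,Z_3)$ forces an occurrence from each clause into $\mathcal A$, and $(w,Z_3)$ prevents two opposite occurrences from both lying in $\mathcal A$. So the formula is satisfiable. ∎

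### Deciding finite duality

From now on the type is fixed and $n$ is the size of the input. Write $A\leadsto B$ if every tree that maps to $A$ maps to $B$. Arc consistency decides this in polynomial time [6]. It is equivalent to $A\to B$ if $A$ is equivalent to a forest or $B$ has finite duality. For cores, having finite duality is decidable in polynomial time, and homomorphisms into such cores can be found in polynomial time [13].

For arbitrary inputs, recognising finite dualities is NP-hard, and an exponential-time bound is given in [3].

**4.2 Theorem.** *Whether two finite sets of cores form a finite duality can be decided in time $n^{O(\log n)}$.*

Most of the proof concerns one core $D$ with finite duality and a set $\mathcal T$ of trees not homomorphic to $D$. We search for a *witness*, that is, a structure $X\not\to D$ to which no member of $\mathcal T$ maps. A given candidate can be tested in polynomial time. If a witness exists, then some obstruction of $D$ is one.

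**4.3 Sockets.** Homomorphisms of rooted structures preserve the root. They are *strict* if no other vertex goes to the root. A *branch* is a rooted tree whose root lies in exactly one edge.

A *socket* $s$ is an edge with one position vacant and the others filled by vertices of $D$. Let $U_s$ be the set of vertices that complete it to an edge of $D$. For a rooted tree $S$, let $D\oplus_sS$ be $D+S$ together with the socket edge, filled by the root.

Call $S$ *blocked* if no homomorphism to $D$ sends its root into $U_s$. As $D$ is a core, this means that $D\oplus_sS\not\to D$. Call $S$ *critical* if it is blocked, it maps to $D$, and no proper rooted subtree is blocked. A critical $S$ is *certified* if there are rooted homomorphisms
$$S\to(F,v)\to D\oplus_sS$$
for some $F\in\mathcal T$ and some vertex $v$ of $F$.

**4.4 Lemma.** *There are polynomially many certified trees, each with at most $n$ edges.*

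*Proof.* Deleting any edge outside $D$ from $D\oplus_sS$ leaves a structure homomorphic to $D$. So a homomorphism from any structure not homomorphic to $D$ covers all these edges. Applied to $F$, this bounds the size.

If $S$ and $S'$ are certified by the same triple $(s,F,v)$, we obtain homomorphisms both ways between $D\oplus_sS$ and $D\oplus_sS'$, fixing $D$ and the root. Both are surjective on vertices and edges, so $S\cong S'$. ∎

**4.5 Parts of an obstruction.** Let $T$ be an obstruction of $D$, and fix $h:T^-\to D$. For an edge $e$ and a vertex $y\in e$, let $S$ be the component of $y$ after deleting $e$, rooted at $y$. We call $S$ a *part* of $T$, and we assume that it has an edge.

Let $B_1,\dots,B_p$ be its branches at $y$, with first edges $e_1,\dots,e_p$, and put $d_l=h(y,e_l)$. Let $s$ arise from $e$ by vacating $y$ and replacing every other vertex $z$ with $h(z,e)$. Then $d_l\in U_s$. By (2), $S$ is blocked, since otherwise $T\to D$.

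Form $Z$ from $D+S$ by adding *mixed edges*. For each edge $f=(x_1,\dots,x_r)$ of $S$, add every tuple of that kind whose $k$th entry is $x_k$ or some $h(x_k,f_k)$, provided at least one entry is $h(x_k,f_k)$ with $f_k\ne f$. The map $y\mapsto h(y,e)$, $x\mapsto h(x^y)$ retracts $Z$ onto $D$.

Let $g$ be a homomorphism from a tree $G$ to a structure containing $Z$. A vertex $v$ *carries* a branch $B$ of $S$ rooted at $g(v)$ if there is a rooted $\sigma:B\to(G,v)$ with $g\sigma=\mathrm{id}$.

**4.6 Lemma.** *Let $Z'\supseteq Z$. Suppose that each additional edge meets $S$ at most in a single occurrence of $y$, and remains an edge when $y$ is replaced by $d_l$. Let $g:G\to Z'$ with $G$ a tree, and suppose that $g(v)=y$ and $v$ does not carry $B_l$. Then $g$ can be changed into a homomorphism with $v\mapsto d_l$, only by moving vertices into $D$.*

*Proof.* Move $v$ to $h(y,e_l)$. Every edge at $v$ that was mapped onto $e_l$ has another vertex $v'$ that fails to carry some branch below $x=g(v')$. If that branch starts with $f$, move $v'$ to $h(x,f)$. Continue in the same way with the edges at $v'$ that were mapped onto $f$. The process runs away from $v$ in $G$, so no vertex is moved twice.

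An affected edge that was mapped onto an edge $f$ of $S$ now has an entry $h(x,f')$ with $f'\ne f$, so its image is mixed. Mixed images remain mixed. The additional edges are covered by the hypothesis. ∎

**4.7 Lemma.** *Every blocked tree with a rooted homomorphism to $(Z,y)$ contains a copy of $S$ at its root. In particular, $S$ is critical. Moreover, $S$ is certified or $D\oplus_sS$ is a witness.*

*Proof.* If the root failed to carry some $B_l$, then Lemma 4.6 and the retraction would send it to $d_l\in U_s$.

Now suppose $F\to D\oplus_sS$ with $F\in\mathcal T$, and let $Z'$ be $Z$ with the socket edge added. Apply Lemma 4.6 as long as some vertex mapped to $y$ fails to carry some $B_l$. At least one vertex stays at $y$, because $Z'-y\to D$. That vertex carries every $B_l$, also under the original homomorphism, and so it certifies $S$. ∎

**4.8 Scripts.** We recover $S$ by a majority argument, modelled on those for hypergraph dualisation in [11, 2]. Suppose we have a list of rooted trees. Let $\mathcal R$ be the set of branches formed by one edge with listed trees attached at its non-root vertices. We leave out of $\mathcal R$ the branches that map strictly to $D\oplus_s\bot$.

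A *script* consists of some *chosen* pairs $(B,d)$, with $B\in\mathcal R$ and $d$ a vertex of $D$, and some *excluded* branches from $\mathcal R$.

Root each $F\in\mathcal T$ arbitrarily, and let $F_v$ be the subtree below $v$. Say that $v$ *has* $B$ if $B$ maps strictly to $F_v$. The *weight* of $v$ is $0$ if it has an excluded branch. Otherwise it is $\max(0,2-m)$, where $m$ is the number of chosen branches that $v$ lacks. A branch is *popular* if the vertices having it hold more than half of the total weight.

For $B\in\mathcal R$, form $D_B$ from $D+B$ as follows: for each chosen vertex $d$, add a copy of the first edge of $B$ with the root replaced by $d$. Call $B$ *admissible* if $D_B$ minus the root maps to $D$, and no excluded branch maps strictly to $D_B$.

Let $M$ be the union, at a common root, of the chosen and the popular branches. Let $W$ be the same union of the chosen and the admissible branches.

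**4.9 Lemma.** *Suppose the parts attached to $e_1,\dots,e_p$ below $y$ are on the list. Then for some script of length $O(\log n)$, either $D\oplus_sW$ is a witness, or $M$ is blocked and its minimal blocked rooted subtrees are copies of $S$.*

*Proof.* Each $B_l$ belongs to $\mathcal R$. Otherwise it would map to $(D,d_l)$, as the other branches do by (2), and $S$ would not be blocked.

Start with the empty script, and repeat the following while the total weight is positive.

- If some popular branch has no rooted homomorphism to $(Z,y)$, exclude it.
- Otherwise, if some $B_l$ is neither chosen nor popular, choose $(B_l,d_l)$.
- Otherwise stop.

Each step removes at least a quarter of the total weight, so there are $O(\log n)$ steps. If we stop by the third rule, then $M$ contains $S$ and maps to $(Z,y)$, and Lemma 4.7 applies.

Suppose instead that the total weight reaches zero. Every unchosen $B_l$ is admissible, because $D_{B_l}\subseteq Z$. So $W$ contains $S$, and $D\oplus_sW\not\to D$.

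Let $Z'$ consist of $Z$, the socket edge, and a copy of $D_B$ for each admissible $B$. These pieces share only $D$ and the root $y$. Then $D\oplus_sW\to Z'$. After deleting $y$, each piece retracts onto $D$, independently of the others.

Assume that some $F\in\mathcal T$ maps to $Z'$, and take a homomorphism with the fewest vertices at $y$. There is at least one such vertex. By Lemma 4.6, each of them carries all the chosen branches. Take such a vertex $v$ with no other one below it. At most one of the carried copies starts with the edge above $v$, so $v$ lacks at most one chosen branch. Its weight is zero, so it has an excluded branch $B'$. Hence $B'$ maps strictly to $(Z',y)$.

Keep the piece that receives the first edge of $B'$, and retract the other pieces. We obtain a strict homomorphism from $B'$ to $D\oplus_s\bot$, to $Z$, or to an admissible $D_B$. All three are impossible. So $D\oplus_sW$ is a witness. ∎

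*Proof of Theorem 4.2.* To search for a witness, start with the list containing only the one-vertex tree. In each round, run through all sockets and all scripts of length $O(\log n)$. Test $D\oplus_sW$. If $M$ is blocked, prune it greedily to a minimal blocked subtree $G$, test $D\oplus_sG$, and list $G$ if it is certified. Stop when the list no longer grows. By Lemma 4.4 this takes time $n^{O(\log n)}$.

If no witness has appeared, then Lemmas 4.7 and 4.9 show by induction that all parts of all obstructions are listed. It remains to test the polynomially many trees formed by one edge with listed trees attached.

Now let $(\mathcal F,\mathcal D)$ be the input. We may assume $\bot\notin\mathcal F$. Check that $\mathcal F$ is an antichain of forests, that $\mathcal D$ is an antichain of structures with finite duality, and that no member of $\mathcal F$ maps to a member of $\mathcal D$.

Let $\mathcal K$ be the poset of components of members of $\mathcal F$. For each $D\in\mathcal D$, search for a witness with respect to $\mathcal T_D=\{C\in\mathcal K:C\not\to D\}$. If $X$ is one, then $D+X$ refutes the duality.

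If there is none, then $X\to D$ holds exactly when the downset $\{C\in\mathcal K:C\to X\}$ misses $\mathcal T_D$. Every downset of $\mathcal K$ arises from some $X$. So we must decide whether every downset contains all components of some $F\in\mathcal F$ or misses some upset $\mathcal T_D$, given that none does both. Elbassioni [4] solves this problem, for an arbitrary poset, in time $n^{O(\log n)}$. ∎

### Deciding maximal antichains

The *MAC problem* asks whether a given finite set of structures is a maximal antichain.

**4.10 Theorem.** *For every type, the MAC problem restricted to cores can be solved in time $n^{O(\log n)}$. For arbitrary inputs it can be solved in non-deterministic time $n^{O(\log n)}$.*

*Proof.* We begin with a rigidity property. Let $T$ be a component with a knot in a core forest $F$, and let $g:F_T\to F$. Then $g$ is the identity on the other components. By Lemma 2.4, $g(y^x)=y$ for each knot $x$ and each $y\neq x$.

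Also, $g$ sends every vertex over a knot $x$ to $x$. For degree two this is part of Lemma 2.4. For larger degree, the image is a common neighbour of vertices from two different edges at $x$, so it is $x$.

Call all these vertices *pinned*. The remaining ones are the vertices $x_j^R$, $j\geq1$, on zigzags as in 2.5 that hang from knots. So $F_T$ has a computable retract $P$ in which each edge contains at most one unpinned vertex.

Next we define two polynomial-time procedures. To *contract* $A$, identify two vertices as long as the quotient $A'$ satisfies $A'\leadsto A$. To *trim* $A$, delete a vertex $w$ as long as $A\leadsto A-w$. Both end in a core. Contraction finds the core of $A$ if $A$ has finite duality, and trimming finds it if $A$ is equivalent to a forest.

Let $\mathcal Q$ be a set of cores. Reject unless all its non-forests have finite duality. Then build two sets.

- Contract each $F_T$ with $F$ a forest in $\mathcal Q$, and keep the results that have finite duality. Let $\mathcal D$ be the maximal elements among these and the non-forests of $\mathcal Q$.
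- For each non-forest $N\in\mathcal Q$ and vertices $u\ne v$, trim $N/(u{=}v)$, and keep the results that are forests. Let $\mathcal F$ be the minimal elements among these and the forests of $\mathcal Q$.

We claim that if $\mathcal Q$ is a maximal antichain, then $(\mathcal F,\mathcal D)$ is its canonical duality $(\mathcal F_0,\mathcal D_0)$.

By Lemma 2.8, each member of $\mathcal D_0\setminus\mathcal Q$ is equivalent to one of the structures $F_T$, so it is found. Each contraction $Y$ satisfies $Y\leadsto F_T\in\mathcal D_0^\downarrow$, so $Y\in\mathcal D_0^\downarrow$. Hence $\mathcal D=\mathcal D_0$.

For $F\in\mathcal F_0\setminus\mathcal Q$, some non-forest $N\in\mathcal Q$ satisfies $N\sim F_T$, where $T$ has a knot. Let $u,v$ be the images in $N$ of two vertices over the knot. By (2) we have $F\to N/(u{=}v)$, so $u\neq v$. By pinning, $N/(u{=}v)\to F$. So $F$ is found.

If a trimmed quotient of $N$ mapped to some $D\in\mathcal D_0$, then $N/(u{=}v)\to D$. This would force $D=N$, contradicting that $N$ is a core. Hence $\mathcal F=\mathcal F_0$, and the claim holds.

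By Theorem 3.2, it now suffices to test that $(\mathcal F,\mathcal D)$ is a duality and that $\mathcal Q$ is a maximal antichain of $\mathcal F\cup\mathcal D$. The first test is Theorem 4.2.

For the second, the only difficulty is to decide whether a non-forest $D\in\mathcal D$ maps to $F\in\mathcal F$. If it does, then $D\sim F_T$ for some $T$ with a knot. Any homomorphism $F_T\to D$ then maps $P$ onto all vertices and edges of $D$. Find one and check this. A homomorphism $D\to F$ is now prescribed on the images of pinned vertices. No edge contains two of the other vertices, so their values can be chosen independently. This takes polynomial time.

For arbitrary inputs, guess the cores and homomorphisms in both directions. Verify that each guess is a core by checking that trimming (for forests) or contraction (otherwise) changes nothing. Then proceed as above. ∎

*Hypergraph dualisation* is the following problem. We are given two antichains $\mathcal G,\mathcal H$ of non-empty subsets of $\{1,\dots,m\}$, such that each member of $\mathcal G$ meets each member of $\mathcal H$. We ask whether every subset contains a member of $\mathcal G$ or misses a member of $\mathcal H$.

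**4.11 Theorem.** *For $\Delta=(2,2)$, hypergraph dualisation reduces in polynomial time to the MAC problem for cores.*

*Proof.* Let the kinds be $a$ and $b$. A vertex has *level* $j$ if it ends a directed walk $ba^j$. Let $T_j$ be the directed path $ba^jb$. Let $\mathcal O$ consist of the directed path $ba^{m+1}$ and, for $0\le j<k\le m$, the paths $ba^j$ and $ba^k$ glued at their final vertices.

For $H\in\mathcal H$, let $D_H$ have the vertices $*,0,\dots,m$. Its $a$-edges are all $(j,j+1)$ and all $(*,u)$, including a loop. Its $b$-edges are all $(u,0)$ with $u\notin H$. Sending each vertex to its level, or to $*$ if it has none, shows that $X\to D_H$ exactly when no member of $\mathcal O$ and no $T_j$ with $j\in H$ maps to $X$.

Let $\mathcal Q$ consist of $\mathcal O$, the forests $\sum_{j\in G}T_j$ for $G\in\mathcal G$, and the structures $D_H$. Comparing levels and loops shows that these are pairwise incomparable cores.

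If the instance is positive, apply it to the set $\{j:T_j\to X\}$. It follows that every $X$ is comparable with a member of $\mathcal Q$. If a set $J$ refutes the instance, then the sum of an $a$-loop and all $T_j$ with $j\in J$ is incomparable with every member of $\mathcal Q$. ∎

Kobayashi, Kurita and Wasa [12] have proved a quasi-polynomial lower bound for dualisation under the Exponential Time Hypothesis. Under that hypothesis, the running time for cores in Theorem 4.10 cannot be made polynomial. We do not settle the question of [7] whether the MAC problem is in NP, but a positive answer would put hypergraph dualisation in NP.

**4.12 Problem.** Does Theorem 4.1 hold for some fixed type?
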